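\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathbb B}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\exq}{\operatorname{ex}_q}

\begin{document}
\title{Maxima of the $Q$-index in higher dimensions:\\ Forbidden cliques and the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Freitas, Nikiforov and Patuzzi asked for the largest signless Laplacian spectral radius, or $Q$-index, of an $F$-free graph of order $n$. Fan, She and Zhang extended the question to pure simplicial complexes, that is, to uniform hypergraphs. We solve it for the complete $3$-graph $K_5^3$, whose Tur\'an density is unknown: for every $n\ge4$, the balanced complete bipartite $3$-graph is the unique extremal hypergraph. We prove the same for the Fano plane and for an infinite class of color-critical $3$-graphs when $n$ is large. In every uniformity, we prove a spectral strengthening of de Caen's bound for all cliques and an Erd\H{o}s--Stone--Simonovits theorem for expansions of graphs.
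\end{abstract}

\section{Introduction}
An \emph{$r$-graph} $H$ is a family of $r$-subsets, called edges, of a finite vertex set $V$. Throughout, $n=|V|$. For a real vector $x$ indexed by the $(r-1)$-subsets of $V$ and an $r$-set $e$, put $x(e)=\sum_{p\subset e}x_p$. The \emph{signless Laplacian} of $H$ is the symmetric matrix $Q(H)$ with
$$
x^{\mathsf T}Q(H)x=\sum_{e\in H}x(e)^2,
$$
and its largest eigenvalue $q(H)$ is the \emph{$Q$-index} of $H$. For a graph, $Q(H)$ is the usual matrix $D+A$. In general it is the up signless Laplacian of the $(r-1)$-dimensional complex whose facets are the edges of $H$. Let $\exq(n,F)$ be the maximum of $q(H)$ over all $n$-vertex $r$-graphs $H$ containing no copy of $F$.

For graphs, the study of $\exq(n,F)$ was proposed by de Freitas, Nikiforov and Patuzzi~\cite{FNP}. Cliques were treated by de Abreu and Nikiforov~\cite{AN} and by He, Jin and Zhang~\cite{HJZ}. Zheng, Li and Su~\cite{ZLS} found the asymptotic value whenever $\chi(F)\ge3$, and Zheng, Li and Li~\cite{ZLL} found the exact value for color-critical $F$ with $\chi(F)\ge4$ and large $n$. Recently, Wang and Ma~\cite{WM} settled the odd wheels $W_{2k+1}$ for $k\ge3$ and large $n$.

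Much less is known for $r\ge3$. Fan, She and Zhang~\cite{FSZ} introduced the problem and treated complexes without holes. Later work concerns a prescribed Betti number~\cite{SFS}, higher-dimensional wheels~\cite{ZF} and restrictions on the homology of links~\cite{FZ}. To our knowledge, the three general graph results above, on cliques, chromatic number and color-critical graphs, have had no counterparts in this setting.

There is a natural obstacle. Write $K_t^r$ for the complete $r$-graph on $t$ vertices. The maximum number of edges of a $K_t^r$-free $r$-graph is not known asymptotically for any $t>r\ge3$; see~\cite{Keevash}. Tur\'an's construction for $K_5^3$ is the following. For a partition $V=A\sqcup B$, let $\BB[A,B]$ consist of all triples meeting both parts, and write $\BB_n$ when the sizes of the parts differ by at most one. Using computer-assisted flag algebra calculations, Balogh, Clemen and Lidick\'y~\cite{BCL} showed that $\BB_n$ asymptotically maximizes the sum of squared codegrees among $K_5^3$-free $3$-graphs. Chen, Deng, Hou, Liu and Zhang~\cite{CDHLZ} made this exact for large $n$.

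Our first theorem solves the $Q$-index problem for $K_5^3$ at every order.

\begin{theorem}\label{thm:K5}
For every $n\ge4$, every $n$-vertex $K_5^3$-free $3$-graph $H$ satisfies
$$
q(H)\le q(\BB_n)=
\begin{cases}
\frac52n-4,& n\text{ even},\\[2pt]
\frac12\bigl(3n-4+\sqrt{4(n-2)^2-3}\bigr),& n\text{ odd},
\end{cases}
$$
with equality if and only if $H\cong\BB_n$.
\end{theorem}

The same statement for the number of edges is false. The complement of the affine plane of order $3$ is $K_5^3$-free and has $72$ edges, while $\BB_9$ has $70$.

The \emph{Fano plane} is the $3$-graph formed by the seven lines of the projective plane of order $2$. Its Tur\'an problem was solved in~\cite{dCF,FS,KS,BR}. Lu, Wu and Kang~\cite{LWK} treated the signless Laplacian \emph{tensor}, which is indexed by vertices and gives a different parameter.

\begin{theorem}\label{thm:fano}
For all sufficiently large $n$, every $n$-vertex $3$-graph $H$ containing no Fano plane satisfies $q(H)\le q(\BB_n)$, with equality if and only if $H\cong\BB_n$.
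\end{theorem}

Next we consider all cliques. For an $s$-graph $G$ and $j\ge s$, let $G_j$ be the $j$-graph whose edges are the $j$-sets spanning a copy of $K_j^s$ in $G$. Thus $G_s=G$.

\begin{theorem}\label{thm:cliques}
Let $2\le s\le r<t\le n$. Every $n$-vertex $K_t^s$-free $s$-graph $G$ satisfies
$$
q(G_r)\le r\left(n-r+1-\frac{\binom{r-1}{s-1}}{\binom{t-1}{s-1}}\,(n-t+1)\right).
$$
\end{theorem}

The all-ones vector gives $q(H)\ge r(n-r+1)|H|/\binom nr$. Hence the case $s=r$ implies the classical bound of de Caen~\cite{dC} on the number of edges of a $K_t^r$-free $r$-graph. The case $s=r=2$ is the theorem of~\cite{AN}, and the case $s=r=t-1$ is a row-sum estimate; compare~\cite{FSZ}. Equality is attained by $\BB_n$ when $(s,r,t)=(3,3,5)$ and $n$ is even, and by the Tur\'an graph for every $r$ when $s=2$ and $t-1$ divides $n$.

Let $\partial F$ be the graph of pairs contained in an edge of $F$. We call $F$ \emph{$2$-colorable} if its vertices can be colored with two colors with no monochromatic edge. The \emph{expansion} $\Gamma^{(r)}$ of a graph $\Gamma$ is obtained by adding $r-2$ new vertices to each edge, with disjoint sets added to different edges. The Tur\'an density of expanded cliques is due to Mubayi~\cite{Mubayi}. For $r=2$, the next result recovers the theorem of~\cite{ZLS}.

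\begin{theorem}\label{thm:ess}
Fix $r\ge2$.
\begin{enumerate}
\item[(1)] If $F$ is an $r$-graph with $\chi(\partial F)\le t$, where $t>r$, then
$$
\exq(n,F)\le r\left(1-\binom{t-1}{r-1}^{-1}\right)n+o(n).
$$
This is asymptotically sharp if $t=r+1$ and the edges of $F$ have no common vertex, and also if $(r,t)=(3,5)$ and $F$ is not $2$-colorable.
\item[(2)] If $\Gamma$ is a graph with $\chi(\Gamma)=t\ge3$, then
$$
\exq(n,\Gamma^{(r)})=\max\left\{r-1,\ \frac{r(t-r)}{t-1}\right\}n+o(n).
$$
\end{enumerate}
\end{theorem}

Finally, we obtain an exact result for color-critical $3$-graphs. It applies, for example, to every blow-up of $K_5^3$ in which three of the five classes are single vertices.

\begin{theorem}\label{thm:critical}
Let $F$ be a $3$-graph that is not $2$-colorable. Suppose that $F$ becomes $2$-colorable after deleting some edge, and that $\partial F$ becomes $4$-colorable after deleting some vertex. For all sufficiently large $n$, every $n$-vertex $F$-free $3$-graph $H$ satisfies $q(H)\le q(\BB_n)$, with equality if and only if $H\cong\BB_n$.
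\end{theorem}

Section~2 collects the tools. In Section~3 we prove a local criterion that contains Theorem~\ref{thm:K5}, and in Section~4 we apply it to the Fano plane. Section~5 proves Theorems~\ref{thm:cliques} and~\ref{thm:ess}. Section~6 gives a stability theorem, from which Theorem~\ref{thm:critical} is deduced in Section~7.

\section{Preliminaries}
\subsection{Notation and basic estimates}
For an $(r-1)$-set $p$ in an $r$-graph $H$, let $N(p)=\{v:p+v\in H\}$ and $d(p)=|N(p)|$, where $p+v=p\cup\{v\}$. The \emph{link} $L_v$ of a vertex $v$ of a $3$-graph is the graph of pairs $p$ with $p+v\in H$. A \emph{tetrahedron} is a $4$-set spanning four edges, which are its \emph{faces}.

A function $f$ on a family of $j$-sets is extended by zero to all $j$-sets. For a $(j+1)$-set $X$ and a $(j-1)$-set $p$, write
$$
f(X)=\sum_{e\subset X}f_e,\qquad f\dn_p=\sum_{e\supset p}f_e.
$$
Norms are Euclidean unless indicated otherwise. Two $j$-sets meet in $j-1$ vertices exactly when their union has $j+1$ vertices. Expanding the squares therefore gives $\|f\dn\|^2-j\|f\|^2=\sum_Xf(X)^2-(n-j)\|f\|^2$. Equivalently, for every real $s$,
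\begin{equation}\label{eq:identity}
\|f\dn\|^2=\bigl(j+(s-1)(n-j)\bigr)\|f\|^2+\sum_{|X|=j+1}\Bigl(f(X)^2-s\sum_{e\subset X}f_e^2\Bigr).
\end{equation}

Let $H$ be nonempty and $q=q(H)$. We have $Q(H)=M^{\mathsf T}M$, where $M$ is the incidence matrix of edges against $(r-1)$-sets. So $q$ is also the largest eigenvalue of $MM^{\mathsf T}$, and the row sums give $q\le rn$. There is a function $f\ge0$ on $H$ with $\max f=1$ and
\begin{equation}\label{eq:perron}
qf_e=\sum_{p\subset e}f\dn_p\quad(e\in H),\qquad \|f\dn\|^2=q\|f\|^2.
\end{equation}
We call $f$ a \emph{Perron function}. The associated \emph{Perron vector} $x=f\dn/q$ satisfies $Q(H)x=qx$, $x(e)=f_e$ for $e\in H$, and $\|x\|^2=\|f\|^2/q$.

\begin{lemma}\label{lem:bip}
If $|A|=a\ge2$, $|B|=b\ge2$ and $a+b=n$, then
$$
q(\BB[A,B])=\tfrac12\Bigl(3n-4+\sqrt{4(n-2)^2-3(a-b)^2}\Bigr).
$$
The number $\mu_n:=q(\BB_n)-(2n-3)$ is positive and equals $n/2-1+O(1/n)$. For $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$ it satisfies
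\begin{equation}\label{eq:mu}
\frac{2(a-1)}{3(a-1)+\mu_n}+\frac{2(b-1)}{3(b-1)+\mu_n}=1.
\end{equation}
\end{lemma}
\begin{proof}
Dividing the edges according to whether they have two vertices in $A$ or in $B$ gives the equitable quotient
$$
\begin{pmatrix}n+a-2&2b-2\\2a-2&n+b-2\end{pmatrix}
$$
of $MM^{\mathsf T}$, whose larger eigenvalue is as stated. In the balanced case its characteristic equation reads $(\mu_n+a-1)(\mu_n+b-1)=4(a-1)(b-1)$, which is equivalent to \eqref{eq:mu}.
\end{proof}

The \emph{star}, consisting of all $r$-sets through one vertex, has $Q$-index $r+(r-1)(n-r)$. The next lemma shows that the Perron function cannot concentrate on few edges once the $Q$-index exceeds this by a linear amount.

\begin{lemma}\label{lem:flat}
Let $\eps>0$, $c=(\eps/r^2)^{2r}$, and let $H$ be an $r$-graph with $q=q(H)\ge(r-1+\eps)n$. Then its Perron function and Perron vector satisfy $\|f\|^2\ge cn^r$ and $0\le x\le1$. Moreover, every $r$-graph $H'$ on $V$ satisfies
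$$
q(H')\ge q\left(1-\frac{|H\setminus H'|}{cn^r}\right).
$$
\end{lemma}
\begin{proof}
Put $\sigma(T)=\sum_{e\supseteq T}f_e$ and $m_i=\max_{|T|=i}\sigma(T)$. By \eqref{eq:perron}, $qf_e\le\sum_{v\in e}\sigma(e-v)$ for every $r$-set $e$. Sum this over all $e\supseteq T$, where $|T|=i\ge1$, and separate the terms with $v\notin T$ from those with $v\in T$. We get
$$
q\sigma(T)\le(n-r+1)(r-i)\sigma(T)+(r-i+1)\sum_{v\in T}\sigma(T-v).
$$
Hence $\eps nm_i\le r^2m_{i-1}$. Since $m_r=1$, we have $\sum_ef_e=m_0\ge(\eps n/r^2)^r$, and Cauchy--Schwarz gives $\|f\|^2\ge cn^r$. Also $x_p\le n/q\le1$. The last assertion follows from
$$
q(H')\|x\|^2\ge\sum_{e\in H\cap H'}f_e^2\ge\|f\|^2-|H\setminus H'|.\qedhere
$$
\end{proof}

We use the following theorem of Erd\H{o}s~\cite{Erdos}.

\begin{lemma}\label{lem:erdos}
Fix $t,m\ge2$ and $c>0$. For large $n$, every $n$-vertex $t$-graph with at least $cn^t$ edges contains a complete $t$-partite $t$-graph with parts of size $m$.
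\end{lemma}

In particular, if $F$ is a fixed $s$-graph with $\chi(\partial F)\le t$ and $G$ is $F$-free, then $|G_t|=o(n^t)$.

\subsection{A structural lemma}

\begin{lemma}\label{lem:lines}
Let $H$ be a $3$-graph with a tetrahedron $X$. Suppose that
\begin{enumerate}
\item[(1)] no $4$-set spans exactly one or two edges;
\item[(2)] every $5$-set containing a tetrahedron spans exactly nine edges.
\end{enumerate}
Then $H=\BB[A,B]$ for a partition with $|A\cap X|=|B\cap X|=2$.
\end{lemma}
\begin{proof}
For a pair $p$, call $\ell(p)=V\setminus N(p)$ a \emph{line}. By (1), a $4$-set with two nonedges has no edges. So if $abu$ is a nonedge, then $\ell(ab)\subseteq\ell(au)$, and equality follows by symmetry. Applying this at most twice gives $\ell(p')=\ell(p)$ for every pair $p'\subseteq\ell(p)$. Thus distinct lines share at most one vertex, and a triple is a nonedge exactly when it lies in a line.

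Let $X=\{a,b,c,d\}$. By (2), each vertex outside $X$ lies on exactly one of the six lines spanned by $X$. Suppose that $u\in\ell(ab)\setminus X$ and $v\in\ell(ac)\setminus X$. These two lines meet only in $a$, so $\{b,u,c,v\}$ is a tetrahedron. Adding $a$ creates two nonedges, contrary to (2). After relabeling $X$, we therefore have $V=\ell(ab)\sqcup\ell(cd)$. This is the required partition.
\end{proof}

\subsection{An estimate for consecutive clique sizes}
The next lemma is a weighted form of the Moon--Moser double counting used by de Caen~\cite{dC}. Let $G$ be an $s$-graph, let $s\le j<n$, and let $f$ be a function on $G_j$. Define $f^+$ on $G_{j+1}$ by $f^+_X=f(X)$. For a $(j+1)$-set $X$, let $k_X$ be the number of members of $G_j$ inside $X$, and let $\Sigma_X$ be the sum of $(f_e-f_{e'})^2$ over unordered pairs of these members. Put
$$
\Lambda(f)=\sum_{X\notin G_{j+1}}\Bigl(\Sigma_X+(s-k_X)\sum_{e\subset X}f_e^2\Bigr)+\frac{s}{j+1}\sum_{X\in G_{j+1}}\Sigma_X.
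$$

\begin{lemma}\label{lem:step}
Every term of $\Lambda(f)$ is nonnegative, and
\begin{align}
\|f\dn\|^2+\Lambda(f)&=\bigl(j+(s-1)(n-j)\bigr)\|f\|^2+\Bigl(1-\frac s{j+1}\Bigr)\|f^+\|^2,\label{eq:step}\\
\|f^+\|^2&\le\|f\|\,\|(f^+)\dn\|.\label{eq:cs}
\end{align}
\end{lemma}
\begin{proof}
If $X\notin G_{j+1}$, then $X$ contains a nonedge of $G$. Each member of $G_j$ inside $X$ omits a vertex of this nonedge, so $k_X\le s$. Substituting $\Sigma_X=k_X\sum_{e\subset X}f_e^2-f(X)^2$ turns \eqref{eq:step} into \eqref{eq:identity}. Finally, $\|f^+\|^2=\langle f,(f^+)\dn\rangle$, which gives \eqref{eq:cs}.
\end{proof}

\section{Proof of Theorem~\ref{thm:K5}}
Let $H$ be a $3$-graph with $n\ge4$ vertices, and let $k_X$ be the number of edges in a $4$-set $X$. For $e\in H$, let $c(e)$ be the number of tetrahedra containing $e$, and put
$$
\delta(e)=\sum_{X\supset e,\ k_X\le3}(3-k_X)\ge0,\qquad D(e)=\sum_{p\subset e}d(p).
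$$
Since $D(e)=3+\sum_{X\supset e}(k_X-1)$, we have
\begin{equation}\label{eq:D}
D(e)=2n-3+c(e)-\delta(e).
\end{equation}
Define the \emph{weight} of a tetrahedron $X$ by
$$
\omega(X)=\sum_{e\subset X}\frac{c(e)}{3c(e)+\delta(e)+\mu_n}.
$$
The $3$-graph $\BB_n$ is $K_5^3$-free. So Theorem~\ref{thm:K5} follows from Lemma~\ref{lem:bip} and the next result, whose hypothesis is vacuous for $K_5^3$-free $3$-graphs.

\begin{theorem}\label{thm:local}
Suppose that every tetrahedron of $H$ lying in a copy of $K_5^3$ has weight less than $1$. Then $q(H)\le q(\BB_n)$, with equality only if $H\cong\BB_n$.
\end{theorem}

\begin{claim}\label{c:weight}
If a tetrahedron $X$ lies in no $K_5^3$, then $\omega(X)\le1$. If equality holds, then $\delta(e)=0$ for each face $e$, and $X+v$ spans exactly nine edges for each $v\notin X$.
\end{claim}
\begin{proof}
For each $v\notin X$ there is a pair $p\subset X$ with $p+v\notin H$. The vertex $v$ can form a tetrahedron only with the two faces not containing $p$. If there are two such pairs, it forms a tetrahedron with at most one face. Hence
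$$
\sum_{e\subset X}c(e)\le4+2(n-4)=2n-4,
$$
with equality only if every $X+v$ spans nine edges. The function $c/(3c+\mu_n)$ is concave and strictly increasing for $c\ge0$. So its sum over four nonnegative integers of total at most $2n-4$ is largest when two of them equal $\lfloor n/2\rfloor-1$ and two equal $\lceil n/2\rceil-1$. By \eqref{eq:mu}, this largest value is $1$. A smaller total, or a positive $\delta(e)$, makes the inequality strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $H$ is nonempty. Let $f$ be a Perron function. If $k_X\le3$, then Cauchy--Schwarz gives
$$
f(X)^2-3\sum_{e\subset X}f_e^2\le-(3-k_X)\sum_{e\subset X}f_e^2.
$$
If $X$ is a tetrahedron, then $\omega(X)\le1$ by the hypothesis and Claim~\ref{c:weight}. Cauchy--Schwarz now gives
\begin{equation}\label{eq:tetra}
f(X)^2\le\omega(X)\sum_{e\subset X}\Bigl(3+\frac{\delta(e)+\mu_n}{c(e)}\Bigr)f_e^2
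\le\sum_{e\subset X}\Bigl(3+\frac{\delta(e)+\mu_n}{c(e)}\Bigr)f_e^2.
\end{equation}
Insert these bounds in \eqref{eq:identity} with $j=s=3$. As $e$ lies in $c(e)$ tetrahedra,
\begin{align*}
q(H)\|f\|^2&\le(2n-3)\|f\|^2-\sum_e\delta(e)f_e^2+\sum_{e:\,c(e)>0}(\delta(e)+\mu_n)f_e^2\\
&\le(2n-3+\mu_n)\|f\|^2=q(\BB_n)\|f\|^2.
\end{align*}

Suppose that equality holds, and let $H'=\{e:f_e>0\}$. By \eqref{eq:perron}, an edge of $H$ sharing a pair with an edge of $H'$ belongs to $H'$. Equality in the last display and in \eqref{eq:tetra} shows that every edge of $H'$ lies in a tetrahedron, and that all these tetrahedra have weight $1$. None of them lies in a $K_5^3$. By Claim~\ref{c:weight}, $H'$ satisfies the hypotheses of Lemma~\ref{lem:lines}, so $H'=\BB[A,B]$ with $|A|,|B|\ge2$. Every pair lies in an edge of $H'$, whence $H=H'$. The partition is balanced by Lemma~\ref{lem:bip}.
\end{proof}

\section{Proof of Theorem~\ref{thm:fano}}
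Throughout this section, $n$ is large and $H\not\cong\BB_n$ is a Fano-free $3$-graph with $q=q(H)\ge q(\BB_n)$. We find a vertex whose deletion lowers the $Q$-index by at most a constant smaller than $5/2$. Repeated vertex deletion is used in this way in~\cite{KLM,ZLL}, and the examination of links around a small clique goes back to~\cite{dCF,BR}.

By Theorem~\ref{thm:local}, some tetrahedron $X$ lies in a $K_5^3$ and has $\omega(X)\ge1$.

\begin{claim}\label{c:rich}
$\sum_{p\subset X}d(p)>4.91n$, where the sum is over the six pairs in $X$.
\end{claim}
\begin{proof}
For a face $e$, put $\tau_e=(D(e)-q(\BB_n))/n$. By \eqref{eq:D}, $3c(e)+\delta(e)+\mu_n=4c(e)-\tau_en$, and this number is positive. Hence
$$
4(\omega(X)-1)=\sum_{e\subset X}\frac{\tau_e}{4c(e)/n-\tau_e}.
$$
If $\tau_e\ge0$, then \eqref{eq:D} gives $c(e)\ge\tau_en+\mu_n$, so the term for $e$ is at most $\tau_e/(2+3\tau_e)+O(1/n)$. If $\tau_e<0$, then $c(e)\le D(e)/3\le(\tau_e+5/2)n/3$, so the term is at most $3\tau_e/(10+\tau_e)$. In their respective ranges, both fractions are at most $\tau_e/3+1/75$. Indeed, these inequalities amount to $75\tau^2-22\tau+2\ge0$ and $25\tau^2+26\tau+10\ge0$, and both quadratics have negative discriminant.

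If the claim fails, then $\sum_eD(e)=2\sum_pd(p)\le9.82n$, and so $\sum_e\tau_e\le-0.18+O(1/n)$. Therefore
$$
4(\omega(X)-1)\le-0.06+\frac4{75}+O(1/n)<0,
$$
a contradiction.
\end{proof}

The set $X$ has three perfect matchings. For $v\notin X$, let $m(v)$ be the number of them contained in $L_v$, and put $m(v)=0$ for $v\in X$. Define
\begin{align*}
W&=\{v:m(v)=3\},& S&=\{v:m(v)\in\{1,2\}\},\\
Z&=\{v:m(v)=0\},& S_1&=\{v:m(v)=1\},
\end{align*}
and denote their sizes by $w,s,z,s_1$. Then $w+s+z=n$, and $w\ge1$ because $X$ lies in a $K_5^3$. Each $v\notin X$ forms a nonedge with at least $3-m(v)$ pairs of $X$. By Claim~\ref{c:rich}, there are fewer than $1.09n-12$ such nonedges. Thus
\begin{equation}\label{eq:sizes}
3z+s+s_1<1.09n.
\end{equation}

Let $x$ be a Perron vector, and put
$$
\Phi_y=\sum_{e\in H,\ y\in e}x(e)^2-q\sum_{p\ni y}x_p^2.
$$

\begin{claim}\label{c:cheap}
Some $y\in W$ satisfies $\Phi_y\le2.49\|x\|^2$.
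\end{claim}
\begin{proof}
Let $yuv\in H$ with $y\in W$ and $u,v\notin Z$. Unless both $u$ and $v$ lie in $S_1$, we can assign the three perfect matchings of $X$ bijectively to $y,u,v$ so that each lies in the link of its vertex. The resulting six edges and $yuv$ form a Fano plane. So every edge meeting $W$ has one of the types $WWZ$, $WZZ$, $WS_1S_1$ and $WSZ$.

Write such an edge as $e=yuv$, with the vertices in the order given by its type. We use $(a_1+a_2+a_3)^2\le\sum\lambda_ia_i^2$, valid for positive $\lambda_i$ with $\sum1/\lambda_i\le1$, to obtain
$$
|e\cap W|\,x(e)^2\le
\begin{cases}
18x_{yu}^2+4.5x_{yv}^2+4.5x_{uv}^2,& WWZ,\\
3.35x_{yu}^2+3.35x_{yv}^2+2.49x_{uv}^2,& WZZ\text{ or }WS_1S_1,\\
10.2x_{yu}^2+2x_{yv}^2+2.49x_{uv}^2,& WSZ.
\end{cases}
$$
Add these inequalities, and let $\kappa_p$ be the total coefficient of $x_p^2$. If $p\cap W=\emptyset$, then $\kappa_p\le2.49w$. For the remaining types of pairs, \eqref{eq:sizes} and $w=n-z-s$ give the following upper bounds on $\kappa_p-2.49w$:
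\begin{align*}
WW:&\quad 18z-2.49w\le6.83(3z+s)-2.49n<4.96n,\\
WZ:&\quad 2.01w+3.35z+2s\le2.01n+1.34z<2.497n,\\
WS:&\quad 10.2z+3.35s_1-2.49w\le4.23(3z+s+s_1)-2.49n<2.13n.
\end{align*}
Since $q\ge2.499n$ for large $n$, every pair satisfies $\kappa_p\le2.49w+q|p\cap W|$. Consequently
$$
\sum_{y\in W}\Phi_y=\sum_{e\in H}|e\cap W|\,x(e)^2-q\sum_p|p\cap W|\,x_p^2\le2.49w\|x\|^2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
Take $y$ as in Claim~\ref{c:cheap}, and let $x'$ be the restriction of $x$ to pairs avoiding $y$. By Lemma~\ref{lem:flat}, $\|x\|^2=\Omega(n^2)$ and $\|x'\|^2\ge\|x\|^2-n$. Since $\sum_{e\in H-y}x(e)^2=q\|x'\|^2-\Phi_y$, we get
$$
q(H-y)\ge q(H)-2.49-O(1/n).
$$
On the other hand, $q(\BB_n)-q(\BB_{n-1})=5/2+O(1/n)$. So there is an absolute constant $n_0$ such that, whenever $n>n_0$,
$$
q(H-y)-q(\BB_{n-1})\ge q(H)-q(\BB_n)+0.005.
$$
In particular, $H-y$ again satisfies the assumptions of this section. Repeating the deletion gives a $3$-graph on $n_0$ vertices with $Q$-index at least $0.005(n-n_0)$. This $Q$-index is at most $3n_0$, so $n\le601n_0$. Hence no such $H$ exists for larger $n$. The bound is attained because the Fano plane is not $2$-colorable.
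\end{proof}

\section{Proofs of Theorems~\ref{thm:cliques} and~\ref{thm:ess}}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Let $r\le j<t$. Apply \eqref{eq:step} to a Perron function of $G_j$, and use $\|f^+\|^2\le q(G_{j+1})\|f\|^2$. This gives
$$
q(G_j)\le j+(s-1)(n-j)+\Bigl(1-\frac s{j+1}\Bigr)q(G_{j+1}),
$$
which also holds if $G_j$ is empty. In terms of $\Delta_j=j(n-j+1)-q(G_j)$, it says that
$$
\frac{\Delta_j}{\binom js}\ge\frac{\Delta_{j+1}}{\binom{j+1}s}.
$$
As $G_t$ is empty, $\Delta_t=t(n-t+1)$. Therefore $\Delta_r\ge t(n-t+1)\binom rs/\binom ts$, which is the assertion.
\end{proof}

For Theorem~\ref{thm:ess} we need a counting version. Given $2\le s\le r<t$, put
$$
\theta_j=j\left(1-\binom{j-1}{s-1}\Big/\binom{t-1}{s-1}\right)\qquad(r\le j\le t).
$$
These numbers are nonnegative and satisfy $\theta_j=s-1+(1-\frac s{j+1})\theta_{j+1}$.

\begin{lemma}\label{lem:super}
Fix $\eps>0$. If an $s$-graph $G$ satisfies $q(G_r)\ge(\max\{r-1,\theta_r\}+\eps)n$, then $|G_t|=\Omega(n^t)$.
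\end{lemma}
\begin{proof}
Let $f_r$ be a Perron function of $G_r$, and put $f_{j+1}=f_j^+$. Suppose that $j<t$, $f_j\ne0$ and $\|f_j\dn\|^2\ge(\theta_j+\eps)n\|f_j\|^2$, as is the case for $j=r$. Since $j+(s-1)(n-j)\le(s-1)n$, \eqref{eq:step} gives
$$
\|f_{j+1}\|^2\ge(\theta_{j+1}+\eps)n\|f_j\|^2.
$$
Then \eqref{eq:cs} gives $\|f_{j+1}\dn\|^2\ge(\theta_{j+1}+\eps)n\|f_{j+1}\|^2$. By induction and Lemma~\ref{lem:flat}, $\|f_t\|^2\ge(\eps n)^{t-r}\|f_r\|^2=\Omega(n^t)$. The function $f_t$ is supported on $G_t$ and bounded by $t!$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ess}]
For (1), take $s=r$. Then $\theta_r\ge r-1$, so the upper bound follows from Lemmas~\ref{lem:super} and~\ref{lem:erdos}. In the two stated cases, the star and $\BB_n$, respectively, are $F$-free and give the matching lower bound.

For (2), the star is $\Gamma^{(r)}$-free because $\Gamma$ contains a cycle. If $t>r$, the $r$-cliques of the balanced complete $(t-1)$-partite graph also form a $\Gamma^{(r)}$-free $r$-graph. Every row sum of its matrix $MM^{\mathsf T}$ is $\frac{r(t-r)}{t-1}n+O(1)$. This proves the lower bound.

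For the upper bound we may assume $r\ge3$, by (1). Suppose that $H$ is $\Gamma^{(r)}$-free and that $q(H)/n$ exceeds the stated maximum by a fixed $\eps>0$. Let $G$ be the graph of pairs lying in more than $|V(\Gamma^{(r)})|n^{r-3}$ edges of $H$. A copy of $\Gamma$ in $G$ could be extended greedily to a copy of $\Gamma^{(r)}$ in $H$, so $G$ is $\Gamma$-free. Also $|H\setminus G_r|=O(n^{r-1})$, and Lemma~\ref{lem:flat} gives $q(G_r)\ge q(H)-O(1)$. Apply Lemma~\ref{lem:super} with $s=2$ and with $t'=\max\{t,r+1\}$ in place of $t$. Here $\theta_r=r(t-r)/(t-1)$ if $t>r$, and $\theta_r=1$ otherwise. We get $|G_{t'}|=\Omega(n^{t'})$, contradicting Lemma~\ref{lem:erdos} for large $n$.
\end{proof}

\section{A spectral stability theorem}
In this section and the next, asymptotic statements refer to sequences with $n\to\infty$. A pair or triple is \emph{crossing} if it meets both parts of the partition under discussion, and \emph{internal} otherwise.

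\begin{theorem}\label{thm:stability}
Let $H$ be a $3$-graph with $o(n^5)$ copies of $K_5^3$ and $q(H)\ge(5/2-o(1))n$. Then $|H\triangle\BB[A,B]|=o(n^3)$ for some balanced partition $V=A\sqcup B$.
\end{theorem}

Let $f$ be a Perron function of $H$, and let $g=f^+$ be the associated function on tetrahedra. We use Lemma~\ref{lem:step} with $s=3$.

\begin{claim}\label{c:slack}
$\|g\|^2=\Theta(n^4)$, $\Lambda(f)=o(n^4)$ and $\Lambda(g)=o(n^5)$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:flat}, $\|f\|^2=\Theta(n^3)$. The functions $g$ and $g^+$ are bounded, so $\|g^+\|^2=o(n^5)$. With $\rho=\|g\|^2/\|f\|^2$, \eqref{eq:step} and \eqref{eq:cs} give
$$
\bigl(q(H)-2n-\rho/4\bigr)\|f\|^2+\Lambda(f)\le0,\qquad(\rho-2n)\|g\|^2+\Lambda(g)\le o(n^5).
$$
The first inequality implies $\rho\ge(2-o(1))n$, so $\|g\|^2=\Theta(n^4)$. The second then implies $\rho\le(2+o(1))n$. Substituting back proves the claim.
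\end{proof}

\begin{claim}\label{c:sub}
There is $H'\subseteq H$ with $\Omega(n^4)$ tetrahedra in which only $o(n^4)$ sets violate condition (1) of Lemma~\ref{lem:lines} and only $o(n^5)$ sets violate condition (2).
\end{claim}
\begin{proof}
Fix $\eta>0$ with $\|g\|^2\ge100\eta^2n^4$. Then $\Omega(n^4)$ tetrahedra have a face with $f_e>2\eta$. By Claim~\ref{c:slack} and Cauchy--Schwarz, the sum of $|f_e-f_{e'}|$ over edges $e,e'\in H$ sharing a pair is $o(n^4)$. Averaging over $\theta\in[\eta,2\eta]$, we find $H'=\{e:f_e>\theta\}$ such that only $o(n^4)$ four-sets contain edges of both $H'$ and $H\setminus H'$. Call these sets \emph{mixed}. In particular, $H'$ has $\Omega(n^4)$ tetrahedra.

A $4$-set that violates (1) in $H'$ and is not mixed contributes at least $\eta^2$ to $\Lambda(f)$. Now let $Y$ be a $5$-set that violates (2) in $H'$ and has no mixed subset. Then $H'[Y]=H[Y]$. Either $Y$ spans a $K_5^3$, or it has two nonedges and hence at most two tetrahedra. In the latter case it contributes at least $\eta^2$ to $\Lambda(g)$. Claim~\ref{c:slack} completes the proof.
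\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
By Claim~\ref{c:sub}, only $o(n^7)$ seven-sets contain a violation in $H'$. By averaging, $H'$ has a tetrahedron $X$ such that Lemma~\ref{lem:lines} applies to $H'[X\cup T]$ for all but $o(n^3)$ triples $T\subseteq V\setminus X$.

For a pair $p\subset X$, let $V_p$ be the set of $v\notin X$ for which $p+v$ is the only nonedge of $H'[X+v]$. Each triple $T$ as above lies in one of the three disjoint sets $V_p\cup V_{X\setminus p}$, and belongs to $H'$ exactly when it meets both $V_p$ and $V_{X\setminus p}$. So one of the three sets has $n-o(n)$ vertices, and $|H'\triangle\BB[A,B]|=o(n^3)$ for some partition $V=A\sqcup B$.

Since $|H'|=\Omega(n^3)$, both parts have size $\Omega(n)$. An internal edge of $H$ and two vertices of the other part span a $K_5^3$ unless a crossing triple among them is missing. Hence $H$ has $o(n^3)$ internal edges, and $|H\triangle\BB[A,B]|=o(n^3)$. Lemma~\ref{lem:flat} now gives $q(\BB[A,B])\ge(5/2-o(1))n$, so $|A|-|B|=o(n)$ by Lemma~\ref{lem:bip}. Moving $o(n)$ vertices balances the partition.
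\end{proof}

We also need stability for a single link. Vertex-colored Tur\'an problems play a similar role in~\cite{CDHLZ}. Given a balanced partition $V=A\sqcup B$, put $\xi_p=1$ for internal pairs and $\xi_p=2$ for crossing pairs. For a graph $L$ on $V$ and $u\in\mathbb R^V$, let
$$
\Phi(L,u)=\sum_{vw\in L}(\xi_{vw}+u_v+u_w)^2-\frac52n\|u\|^2.
$$
Let $L^A$ consist of all pairs not contained in $A$, and let $u^A$ equal $1$ on $A$ and $2$ on $B$. Define $L^B$ and $u^B$ symmetrically. Then $\Phi(L^A,u^A)=\frac{25}8n^2+O(n)$. Call a $4$-set \emph{even} if it has two vertices in each part.

\begin{lemma}\label{lem:link}
Suppose that $\|u\|_\infty=O(1)$, that $o(n^4)$ even $4$-sets are cliques of $L$, and that $\Phi(L,u)\ge(\frac{25}8-o(1))n^2$. Then, after possibly exchanging $A$ and $B$, we have $|L\triangle L^A|=o(n^2)$ and $\|u-u^A\|^2=o(n)$.
\end{lemma}
\begin{proof}
Put $\lambda=5n/2$, and define $h_{vw}=\xi_{vw}+u_v+u_w$ for $vw\in L$. Since $\|h\|^2=\langle h,\xi\rangle+\langle h\dn,u\rangle$, completing the square in $u$ gives
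$$
\lambda\Phi(L,u)\le2\lambda\langle h,\xi\rangle+\|h\dn\|^2-\lambda\|h\|^2.
$$
Each pair $p$ lies in $\xi_pn/2+O(1)$ crossing triples. Use \eqref{eq:identity} with $j=2$ and $s=3$, and discard the terms of the internal triples, which are nonpositive. We obtain
\begin{equation}\label{eq:link}
\lambda\Phi(L,u)\le\sum_{T\text{ crossing}}\Bigl(h(T)^2+10h(T)-3\sum_{p\subset T}h_p^2\Bigr)-\frac n2\|h\|^2+O(n^2).
\end{equation}
If $T$ is not a triangle of $L$, its summand is at most $10h(T)-h(T)^2/2\le50$. If $T$ is a triangle, its summand is at most $10h(T)\le75+h(T)^2/3$.

Let $\mathcal T$ be the set of crossing triangles of $L$, and let $\nu(p)$ be the number of them containing $p$. Consider $T\in\mathcal T$, say with two vertices in $A$. Another vertex of $A$ forms at most two members of $\mathcal T$ with pairs of $T$. Another vertex of $B$ forms at most one, unless it extends $T$ to an even clique. Hence $\sum_{p\subset T}\nu(p)\le(3/2+o(1))n$ for all but $o(n^3)$ members of $\mathcal T$. For these, Cauchy--Schwarz gives
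$$
h(T)^2\le(3/2+o(1))n\sum_{p\subset T}\frac{h_p^2}{\nu(p)}.
$$
As $h$ is bounded, $\frac13\sum_{T\in\mathcal T}h(T)^2\le\frac n2\|h\|^2+o(n^3)$. So \eqref{eq:link} yields
$$
\frac{125}{16}n^3\le50\cdot\frac{n^3}8+25|\mathcal T|+o(n^3),
$$
that is, $|\mathcal T|\ge(1/16-o(1))n^3$.

A random even $4$-set therefore contains at least $2-o(1)$ triangles on average. A $4$-set that is not a clique contains at most two, with equality only if exactly one pair is missing. So almost every even $4$-set misses exactly one pair. Let $\alpha,\beta,\gamma$ be the densities of missing pairs in $A$, in $B$, and between the parts. Considering two disjoint pairs, we get $\gamma^2=o(1)$ and $\alpha\beta=o(1)$, and then $(1-\alpha)(1-\beta)=o(1)$. Up to symmetry, $\alpha=1-o(1)$ and $\beta=o(1)$. Thus $|L\triangle L^A|=o(n^2)$.

It follows that $\Phi(L^A,u)\ge\Phi(L^A,u^A)-o(n^2)$. Write $u=u^A+\zeta$. On $L^A$ we have $\xi_{vw}+u^A_v+u^A_w=5$, and $v$ has degree $nu^A_v/2+O(1)$. So the terms linear in $\zeta$ contribute $O(n)$, and
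$$
\Phi(L^A,u)-\Phi(L^A,u^A)=\sum_{vw\in L^A}(\zeta_v+\zeta_w)^2-\frac52n\|\zeta\|^2+O(n)\le-\frac n2\|\zeta\|^2+O(n).
$$
Hence $\|\zeta\|^2=o(n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:critical}}
We use the stability method of Simonovits~\cite{Sim}. Since $F$ is not $2$-colorable, $\BB_n$ is $F$-free. Consider a sequence of $F$-free $3$-graphs $H$ with $q=q(H)\ge q(\BB_n)$. We must show that $H\cong\BB_n$ for all large $n$.

We have $\chi(\partial F)\le5$. Thus $q=(5/2+o(1))n$ by Theorem~\ref{thm:ess}. By Lemma~\ref{lem:erdos} and Theorem~\ref{thm:stability}, there is a balanced partition $A_0\sqcup B_0$ with $|H\triangle\BB[A_0,B_0]|=o(n^3)$. Define $\xi$ and $\Phi$ with respect to this partition. Scale a Perron vector $x$ so that $\|x\|=\|\xi\|$. Its entries are $O(1)$ by Lemma~\ref{lem:flat}.

\begin{claim}\label{c:close}
$\|x-\xi\|^2=o(n^2)$.
\end{claim}
\begin{proof}
Let $Q_0=Q(\BB[A_0,B_0])$. Its largest eigenvalue, and its Rayleigh quotients at $x$ and $\xi$, are all $(5/2+o(1))n$. The matrix $Q(K_n^3)$ is $(n-2)I$ plus the adjacency matrix of the line graph of $K_n$, so its second eigenvalue is $2n-6$. Since $Q(K_n^3)-Q_0$ is positive semidefinite, the second eigenvalue of $Q_0$ is at most $2n$. Hence both $x$ and $\xi$ make an angle $o(1)$ with the nonnegative top eigenvector of $Q_0$.
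\end{proof}

Fix $\gamma=1/100$ and $\eps=\gamma^2/(10|F|)$. For a vertex $v$, define $x^v\in\mathbb R^V$ by $x^v_w=x_{vw}$ and $x^v_v=0$. Put
$$
A=\{v:|L_v\triangle L^{A_0}|\le\eps n^2,\ \|x^v-u^{A_0}\|_1\le\eps n\}.
$$
Define $B$ in the same way from $B_0$, and let $Z=V\setminus(A\cup B)$. The sets $A$ and $B$ are disjoint. By the choice of the partition and Claim~\ref{c:close}, the sets $A\triangle A_0$, $B\triangle B_0$ and $Z$ have size $o(n)$.

\begin{claim}\label{c:bad}
There is a constant $\kappa>0$ such that $\Phi(L_v,x^v)\le(\frac{25}8-\kappa)n^2$ for all large $n$ and all $v\in Z$.
\end{claim}
\begin{proof}
Each vertex lies in $o(n^4)$ copies of $K_5^3$. Otherwise Lemma~\ref{lem:erdos} would give a blow-up of $K_5^3$ with one class of size $1$ and four classes of size $|V(F)|$, and this blow-up contains $F$. All but $o(n^4)$ even $4$-sets are tetrahedra of $H$. So each link has $o(n^4)$ even cliques, uniformly in the vertex. If the claim failed, Lemma~\ref{lem:link} applied along a subsequence would put a vertex of $Z$ in $A\cup B$.
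\end{proof}

\begin{claim}\label{c:good}
For large $n$,
$$
\sum_{e\in H[A\cup B]}x(e)^2\le\sum_{e\in\BB[A,B]}x(e)^2,
$$
and the inequality is strict if $A$ or $B$ contains an edge of $H$.
\end{claim}
\begin{proof}
We make the estimates for $A$; those for $B$ are symmetric. Each $v\in A$ lies in at most $2\eps n^2$ triples of $\BB[A,B]\setminus H$, and
\begin{equation}\label{eq:l1}
\sum_{w\in A\setminus\{v\}}|x_{vw}-1|+\sum_{w\in B}|x_{vw}-2|\le2\eps n.
\end{equation}

First, let $e\subseteq A$ be an edge of $H$ and $U=B\cap\bigcap_{p\subset e}N(p)$. We show that
\begin{equation}\label{eq:common}
|U|<\gamma n.
\end{equation}
Suppose not. Take a $2$-coloring of $F$ with exactly one monochromatic edge $e_0$. Map $e_0$ onto $e$. Map the other vertices of its color into $A$, and the vertices of the other color into $U$, uniformly and independently. An edge of $F$ with two vertices in $e_0$ is mapped to an edge of $H$. An edge with one vertex in $e_0$ fails with probability at most $4\eps/\gamma^2+o(1)$, and an edge disjoint from $e_0$ fails with probability $o(1)$. The map is injective with probability $1-o(1)$. By the choice of $\eps$, it embeds $F$ with positive probability. This proves \eqref{eq:common}.

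Next, every pair $p=aa'\subseteq A$ satisfies
\begin{equation}\label{eq:either}
|N(p)\cap A|<\gamma n\qquad\text{or}\qquad|N(p)\cap B|<3\gamma n.
\end{equation}
Indeed, at most $4\eps n/\gamma<\gamma n$ vertices $a''\in A$ have $|B\setminus N(aa'')|>\gamma n$ or $|B\setminus N(a'a'')|>\gamma n$. If the first alternative fails, choose $a''\in N(p)\cap A$ with neither property and apply \eqref{eq:common} to $aa'a''$.

By \eqref{eq:either}, $q-d(p)\ge(2-4\gamma)n$. The eigenvalue equation, \eqref{eq:l1} and \eqref{eq:either} give
$$
(q-d(p))x_p=\sum_{w\in N(p)}(x_{aw}+x_{a'w})\le(2+3\gamma)n.
$$
Hence $x_p<1.04$, and $x(e)^2<10$ for every triple $e\subseteq A$.

Put $m_p=|B\setminus N(p)|$, and call $p$ \emph{weak} if $m_p\ge n/7$. By \eqref{eq:common}, every edge inside $A$ contains a weak pair. By \eqref{eq:either}, a weak pair $p=aa'$ lies in at most $1.1m_p$ edges inside $A$. These edges contribute at most $11m_p$ to $\sum x(e)^2$. On the other hand, using $y^2\ge8y-16$ and \eqref{eq:l1},
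$$
\sum_{b\in B\setminus N(p)}x(p+b)^2\ge\sum_{b\in B\setminus N(p)}\bigl(8(x_{ab}+x_{a'b})-16\bigr)\ge16m_p-32\eps n>11m_p.
$$
Each triple of $\BB[A,B]$ contains exactly one internal pair. Summing over the weak pairs in both parts proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Let $H^*=\BB[A\cup Z,B]$. Put $y_p=x_p$ if $p\cap Z=\emptyset$. For the other pairs, put $y_p=1$ if $p\subseteq A\cup Z$, and $y_p=2$ otherwise. We compare
$$
\Psi=\sum_{e\in H}x(e)^2-q\|x\|^2=0\qquad\text{and}\qquad\Psi^*=\sum_{e\in H^*}y(e)^2-q\|y\|^2.
$$
Since $q(H^*)\le q(\BB_n)\le q$, we have $\Psi^*\le0$.

For $v\in Z$, the pairs and triples meeting $Z$ exactly in $v$ contribute $\Phi(L_v,x^v)+o(n^2)$ to $\Psi$, by Claim~\ref{c:close}. They contribute $\frac{25}8n^2+o(n^2)$ to $\Psi^*$. Both estimates are uniform in $v$. Pairs and triples with at least two vertices in $Z$ contribute $O(|Z|^2n)=|Z|\cdot o(n^2)$ to each expression. By Claim~\ref{c:bad},
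$$
0\ge\Psi^*-\Psi\ge\sum_{e\in\BB[A,B]}x(e)^2-\sum_{e\in H[A\cup B]}x(e)^2+(\kappa-o(1))|Z|n^2.
$$
For large $n$, Claim~\ref{c:good} now forces $Z=\emptyset$ and $H\subseteq\BB[A,B]$. Thus $H$ is $K_5^3$-free, and Theorem~\ref{thm:K5} gives $H\cong\BB_n$.
\end{proof}

\section{Concluding remarks}
The constant function on the edges shows that $\sum_pd(p)^2\le q(H)|H|$. So every $K_5^3$-free $3$-graph with $n\ge4$, and every Fano-free $3$-graph of large order, satisfies
$$
\sum_pd(p)^2\le\Bigl(\frac52n-4\Bigr)|H|,
$$
with equality for $\BB_n$ when $n$ is even. A Fano-free $3$-graph of large order has at most $|\BB_n|$ edges~\cite{FS,KS}. For even $n$, Theorem~\ref{thm:fano} therefore implies the theorem of Hou, Liu and Zhang~\cite{HLZ} that $\BB_n$ maximizes the sum of squared codegrees among large Fano-free $3$-graphs.

Theorem~\ref{thm:fano} needs some lower bound on $n$. Deleting from $K_7^3$ the five edges through one pair leaves a Fano-free $3$-graph with $Q$-index $(19+\sqrt{73})/2$, which exceeds $q(\BB_7)=(17+\sqrt{97})/2$.

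We have not determined the asymptotic value of $\exq(n,K_t^3)$ for any $t\ge6$. For $t=7$, Theorem~\ref{thm:cliques} gives the upper bound $2.8n$. Taking three equal parts and all triples not contained in one part gives the lower bound $\frac{9+\sqrt{57}}6n-O(1)$, where $\frac{9+\sqrt{57}}6=2.758\ldots$

\begin{problem}
Determine $\exq(n,K_6^3)$ and $\exq(n,K_7^3)$ asymptotically.
\end{problem}

\end{document}
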